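\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\M}{\mathcal M}

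\begin{document}

\title[Logarithmic singularities of quasi-Hamiltonian spaces]{Logarithmic singularities of quasi-Hamiltonian spaces and $b^m$-symplectic moduli spaces of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matveeva and Miranda asked when the Poisson structure on a moduli space of flat connections is $b$- or $b^m$-symplectic. We answer this question for the Fock--Rosly structures on spaces of framed connections. For any complex reductive group and any $r$-matrix, we prove that every quasi-Hamiltonian space is log symplectic, with a log canonical critical divisor. The same holds for twisted moment maps, unless the structure is degenerate everywhere. In particular, $b^m$-singularities with $m\geq2$ never occur. For a simple group and a surface of positive genus, the moduli space is $b$-symplectic exactly when the group has rank one and there is one marked point. In contrast, every order $m$ is realized by a solvable group. We also carry out reduction along the critical set, and show that for adjoint groups the log symplectic moduli spaces have smooth Fano compactifications which are again log symplectic and log canonical.
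\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of flat connections are a classical testing ground for symplectic reduction. Atiyah and Bott \cite{AB} obtained their symplectic structure by reducing the space of all connections on a surface. Two finite-dimensional constructions came later. Both begin by framing the bundle at finitely many boundary points, which turns the moduli space into a product of copies of the structure group $G$. Alekseev, Malkin and Meinrenken \cite{AMM} make this product into a quasi-Hamiltonian space. Fock and Rosly \cite{FR} give it a Poisson bracket that depends on a classical $r$-matrix. In both cases, dividing by the changes of framing gives back the Atiyah--Bott structure.

The Fock--Rosly bracket is often symplectic on a dense open set and degenerate along a hypersurface. The mildest degenerations of this kind are the subject of $b$-symplectic and $b^m$-symplectic geometry \cite{GMP,Sc}. Matveeva and Miranda studied reduction for these structures and for singular quasi-Hamiltonian spaces. In \cite[Section 3]{MM} they ask whether, and under which condition, the Poisson structure on a moduli space of flat connections is of one of these types. In their example the group is abelian and the singularity is introduced by a limiting procedure.

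In this article we answer the question for the Fock--Rosly brackets. The framing is what gives the question content. Without it, and for reductive $G$, the structure is symplectic on the smooth locus if the surface is closed, and it has Casimir functions if the surface has boundary. With it, the singularities are already present and nothing has to be modified.

Most of our results hold for arbitrary quasi-Hamiltonian spaces, each of which becomes a Poisson manifold once an $r$-matrix is chosen. For reductive groups the inverse of this Poisson structure has only logarithmic poles (Theorem \ref{th:main}). For instance, \emph{every quasi-Hamiltonian $SL_2(\R)$-space is $b$-symplectic}. We determine the $b$-symplectic moduli spaces of positive genus for simple groups (Theorem \ref{th:class}), and we construct $b^m$-symplectic moduli spaces for all $m$ using solvable groups (Theorem \ref{th:bm}). The logarithmic behaviour persists at infinity (Theorem \ref{th:compact}). This produces a log symplectic Fano manifold from every surface with boundary, every adjoint group and every $r$-matrix.

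The proofs rest on two facts. First, the Pfaffian of the Poisson structure has the same singularities as one function on $G$, even where the moment map is not a submersion. Second, for reductive $G$ this function is a matrix coefficient of the representation $V_\rho$ whose highest weight is the half-sum of the positive roots. We show that all non-zero matrix coefficients of $V_\rho$ are log canonical. The main theorem therefore needs no classification of $r$-matrices or of symplectic leaves.

The closest earlier work is that of Alekseev, Bursztyn and Meinrenken \cite{ABM}, from which the use of pure spinors is taken. For the standard $r$-matrix they identify the degree zero part of the Gauss--Dirac spinor with an extreme matrix coefficient of $V_\rho$. In that case, and without twist, the log symplectic property can be extracted from their formulas. Symplectic leaves of brackets of this kind are described in \cite{STS,AM,Ya,LS2,LM,GJS}. Poisson and quasi-Poisson structures on wonderful compactifications appear in \cite{EL,BLR,Ba}. Log Calabi--Yau compactifications of unframed character varieties, which are different spaces from ours, are studied in \cite{ArB,Su}. What is added here is the control of the critical divisor for all $r$-matrices and twists, both in the interior and at infinity, and the resulting answer to the question of \cite{MM}.

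Two limitations should be noted. A compact non-abelian group with a definite form has no real $r$-matrix, so it enters only through its complexification. In genus zero our results exclude $b^m$-singularities with $m\geq 2$ for reductive groups, but we do not list the $b$-symplectic cases.

\medskip
\noindent\textbf{Organization of this paper:} Section 2 collects the definitions and the known results that we use. Section 3 discusses the example of $SL_2$. In Section 4 we compare the critical set of a quasi-Hamiltonian space with a hypersurface in the group. Section 5 contains the main theorem, which for untwisted moment maps reads:

\smallskip
\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\emph{Every \textbf{quasi-Hamiltonian space} of a complex reductive group is \textbf{log symplectic}, for every choice of $r$-matrix.}
\end{minipage}}
\end{center}
\smallskip

\noindent Section 6 treats $b^m$-symplectic moduli spaces, and Section 7 treats reduction along the critical set. In the last section we extend the main theorem to compactified moduli spaces.

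\section{Preliminaries}

Manifolds are real or complex. We write $f\doteq f'$ when two functions agree locally up to a nowhere vanishing factor. If $\g$ carries a bilinear form, $\bar\g$ denotes $\g$ with the opposite form.

\subsection{$b^m$-Symplectic and log symplectic manifolds}

Let $(M,\pi)$ be a Poisson manifold of dimension $2n$. Its Pfaffian is $\Pf(\pi)=\pi^n$, so that $\det\pi^\sharp\doteq\Pf(\pi)^2$. The zero set $Z$ of the Pfaffian is the \textbf{critical set}.

\begin{definition}
The structure $\pi$ is \textbf{$b$-symplectic} if $\Pf(\pi)$ is transverse to the zero section. It is \textbf{$b^m$-symplectic} if $Z$ is a smooth hypersurface with a defining function $x$ and $\pi$ is a non-degenerate section of $\bigwedge^2({}^{b^m}TM)$. Here the sections of ${}^{b^m}TM$ are the vector fields $v$ for which $x^m$ divides $v(x)$.
\end{definition}

The Pfaffian of a $b^m$-symplectic structure vanishes to order $m$ along $Z$.

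\begin{definition}
A holomorphic Poisson structure is \textbf{log symplectic} if $\Pf(\pi)$ defines a reduced divisor.
\end{definition}

Equivalently, $\pi^{-1}$ is a non-degenerate two-form with logarithmic poles along $Z$, see \cite{Py}. The divisor may be singular, and $\pi$ is $b$-symplectic near its smooth points.

\subsection{Log canonical functions}

For a holomorphic function $f$ near a point $p$ of a complex manifold, let $c_p(f)$ be the supremum of the numbers $c\geq0$ such that $|f|^{-2c}$ is integrable near $p$.

\begin{definition}
The function $f$, or its divisor, is \textbf{log canonical} at $p$ if $c_p(f)\geq1$.
\end{definition}

A log canonical divisor is reduced. The number $c_p(f)$ is unchanged if $f$ is multiplied by a unit or pulled back by a submersion. We need three further facts.

\begin{theorem}[Varchenko; {\cite[Theorem 3.1]{DK}}]\label{th:semi}
Let $f_s$ be a holomorphic family of functions near $p$. For each $c$, the set of parameters $s$ with $c_p(f_s)\leq c$ is closed and analytic.
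\end{theorem}

\begin{theorem}[Inversion of adjunction; {\cite[Theorem 5.50]{KM}}]\label{th:adj}
Let $z_1,\dots,z_k$ be part of a system of local parameters at a point $p$ of a smooth variety, and let $f$ be a regular function. If the restriction of $f$ to $\{z_1=\dots=z_k=0\}$ is log canonical at $p$, then $z_1\cdots z_kf$ is log canonical at $p$.
\end{theorem}

The reference treats $k=1$, and the general case follows by induction.

\begin{theorem}[Pasquier; {\cite[Theorem 3.1]{Pa}}]\label{th:schubert}
On the flag variety of a complex semisimple group, the sum of the Schubert divisors is log canonical.
\end{theorem}

\subsection{Quasi-Hamiltonian spaces and $r$-matrices}

Let $G$ be a connected Lie group whose Lie algebra carries an invariant non-degenerate symmetric form $\langle\cdot,\cdot\rangle$. We use the form to identify $\g^*$ with $\g$, and we trivialize $TG$ by right translations. Fix an automorphism $\kappa$ of $G$ that preserves the form, called the \textbf{twist}. Let $G$ act on itself by $g\cdot g'=gg'\kappa(g)^{-1}$ and put $A_g=\Ad_g\circ\kappa$.

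For a $G$-manifold $M$, define $\varrho:\g\to TM$ by $\varrho(\xi)_p=\frac{d}{ds}\big|_{s=0}\exp(-s\xi)\cdot p$. Given an equivariant map $\Phi:M\to G$, let $j:\g\to T^*M$ be the transpose of $d\Phi:TM\to\g$, and write $A=A_\Phi$. Equivariance gives
\begin{equation}\label{eq:equiv}
d\Phi\circ\varrho=A-1,\qquad \varrho^*\circ j=A^{-1}-1 .
\end{equation}

\begin{definition}
A \textbf{quasi-Hamiltonian $G$-space} is a $G$-manifold $M$ with an invariant bivector field $P$ and an equivariant map $\Phi:M\to G$ such that:
\begin{itemize}
\item[(i)] $[P,P]=\varrho(\phi)$, where $\phi\in\bigwedge^3\g$ is the Cartan trivector, normalized as in \cite{AKM};
\item[(ii)] $P^\sharp\circ j=\frac12\varrho\circ(1+A^{-1})$;
\item[(iii)] $\im P^\sharp+\im\varrho=TM$.
\end{itemize}
\end{definition}

For $\kappa=\id$ this is equivalent to the definition by two-forms in \cite{AMM}; see \cite[Section 10]{AKM} and \cite[Section 5]{ABM}. For the twisted version see \cite{LS1,LS2}. Conjugacy classes and Boalch's spaces of Stokes data \cite{Bo} are examples.

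\begin{definition}
An \textbf{$r$-matrix} is a skew-adjoint operator $R$ on $\g$ that satisfies the modified classical Yang--Baxter equation
\[
[Rx,Ry]-R\big([Rx,y]+[x,Ry]\big)=-[x,y].
\]
\end{definition}

The equation says that the bivector $r$ with $r^\sharp=\frac12R$ satisfies $[r,r]=-\phi$. Since $P$ is invariant, the formula
\begin{equation}\label{eq:pi}
\pi^\sharp=P^\sharp+\tfrac12\,\varrho R\varrho^*
\end{equation}
defines a Poisson structure on every quasi-Hamiltonian space. This is the structure that we study.

Put $R_\pm=\frac12(R\pm1)$. Then
\[
\h=\{(R_+x,R_-x):x\in\g\}
\]
is a Lagrangian subalgebra of $\g\oplus\bar\g$, complementary to the diagonal \cite{STS}. Let $H$ be the simply connected group with Lie algebra $\h$. It acts on $G$ through the action $(a,b)\cdot g=ag\kappa(b)^{-1}$ of $G\times G$. The infinitesimal action at $g$ and its determinant are
\begin{equation}\label{eq:Delta}
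Q_g=R_+-A_gR_-,\qquad \Delta(g)=\det Q_g .
\end{equation}
The action preserves the bi-invariant volume form of $G$, so
\begin{equation}\label{eq:semiinv}
\Delta(h\cdot g)=\det(\Ad_h|_\h)^{-1}\,\Delta(g).
\end{equation}
If $\kappa=\id$, then $\Delta(1)=1$.

\begin{example}\label{ex:standard}
Let $\g=\n_+\oplus\ft\oplus\n_-$ be complex or split semisimple, with corresponding subgroups $N_\pm$ and $T$. The \textbf{standard} $r$-matrix is $\pm1$ on $\n_\pm$ and $0$ on $\ft$. Let $\kappa=\id$. For $t\in T$, the operator $Q_t$ is the identity on $\n_+\oplus\ft$ and equals $\Ad_t$ on $\n_-$. By \eqref{eq:semiinv},
\[
\Delta(n_+tn_-)=t^{-2\rho},\qquad n_\pm\in N_\pm .
\]
\end{example}

\subsection{Moduli spaces of framed flat connections}

A \textbf{marked surface} is a compact connected oriented surface $\Sigma$ with non-empty boundary, together with a finite set $V\subset\partial\Sigma$ that meets every boundary component. The moduli space of flat connections framed at $V$ is
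\[
\M=\Hom(\Pi_1(\Sigma,V),G).
\]
Choose an embedded graph with vertex set $V$ and edge set $E$ onto which $\Sigma$ deformation retracts. This identifies $\M$ with $G^E$.

\begin{theorem}[Alekseev--Malkin--Meinrenken, Li-Bland--\v Severa; \cite{AMM,LS1,LS2}]
The space $\M$ is a quasi-Hamiltonian $G^V$-space. The moment map records the holonomies along the arcs of $\partial\Sigma\setminus V$. The twist permutes the factors of $G^V$ cyclically along each boundary component.
\end{theorem}

Choose an $r$-matrix $R_v$ on $\g$ for each $v\in V$. Their direct sum is an $r$-matrix on $\g^V$, and \eqref{eq:pi} is then the \textbf{Fock--Rosly structure}. It has a second description.

\begin{theorem}[Fock--Rosly, Mouquin; \cite{FR,Mo}]\label{th:FR}
Let $\varrho_\fd$ be the action of $\fd=\g^E\oplus\bar\g^E$ on $G^E$ by left and right translations. There is an $r$-matrix $\mathbf R$ on $\fd$ such that $\pi^\sharp=\frac12\varrho_\fd\,\mathbf R\,\varrho_\fd^*$.
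\end{theorem}

\section{Motivating example: flat $SL_2$-connections}\label{sec:example}

Take $G=SL_2(\R)$ or $SL_2(\C)$, with the trace form, the standard $r$-matrix and no twist. Write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Example \ref{ex:standard} gives $\Delta=d^2$.

The simplest quasi-Hamiltonian space is a non-central conjugacy class. On it the trace is constant, and \eqref{eq:pi} becomes
\[
\{d,b\}=d\cdot b,\qquad \{d,c\}=-d\cdot c,\qquad \{b,c\}=d\cdot(d-a).
\]
This is $d$ times the linear bracket of an adjoint orbit. So the class is a $b$-symplectic surface, and its critical set is the curve $d=0$.

Now let $\Sigma$ have genus $\gamma\geq1$, one boundary component and one marked point. Then $\M=G^{2\gamma}$ and $\Phi=\prod_i[g_i,h_i]$. The bracket is much more complicated, but we will see that its Pfaffian is again the entry $\Phi_{22}$, up to a unit, and that it vanishes transversally.

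A degree count suggests that more is true. Replace $G$ by $PGL_2(\C)$, the complement of a quadric in $\mathbb P^3$, and consider
\begin{equation}\label{eq:P3}
\Big(\prod_i g_ih_i\adj(g_i)\adj(h_i)\Big)_{22}\cdot\prod_i\det g_i\,\det h_i ,
\end{equation}
where $\adj$ is the adjugate. This polynomial has degree four in each matrix, so it defines an anticanonical divisor of $(\mathbb P^3)^{2\gamma}$. Section \ref{sec:compact} shows that it is the critical divisor of a log symplectic structure.

\section{A comparison theorem for the critical set}

In this section $G$, $\kappa$ and $R$ are arbitrary. Part (a) of the next theorem is a form of the known description of the symplectic leaves, compare \cite{LS2}.

\begin{theorem}[Comparison theorem]\label{th:compare}
Let $M$ be a quasi-Hamiltonian $G$-space with the Poisson structure \eqref{eq:pi}, and write $Q=Q_\Phi$.
\begin{itemize}
\item[(a)] We have $\im\pi^\sharp=(d\Phi)^{-1}(\im Q)$. If $u$ is a function on $G$, then $\pi^\sharp d(u\circ\Phi)=\varrho(\eta)$, where $\langle\eta,x\rangle=du(Qx)$ for $x\in\g$.
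\item[(b)] The map $q:H\times M\to G$, $q(h,p)=h\cdot\Phi(p)$, is a submersion. Equivalently, $\Phi$ is transverse to every $H$-orbit.
\item[(c)] On $H\times M$ we have $\Delta\circ q\doteq\det\pi^\sharp$. In particular, $\det\pi^\sharp$ vanishes at $p$ to the same order as $\Delta$ vanishes at $\Phi(p)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1:} The adjoint of $Q$ is $Q^*=R_+A^{-1}-R_-$. By condition (ii) and \eqref{eq:equiv},
\begin{equation}\label{eq:square}
\pi^\sharp j=\varrho\Big(\tfrac12(1+A^{-1})+\tfrac12R(A^{-1}-1)\Big)=\varrho\,Q^* .
\end{equation}
This is the second assertion of (a). It also shows that
\begin{equation}\label{eq:exact}
0\longrightarrow\g\xrightarrow{\ (j,\,-Q^*)\ }T^*M\oplus\g\xrightarrow{\ \pi^\sharp+\varrho\ }TM\longrightarrow0
\end{equation}
is a complex of vector bundles. The second map is onto by condition (iii). If $j\xi=0$, then $A^{-1}\xi=\xi$ by \eqref{eq:equiv}, and so $Q^*\xi=\xi$. Hence the first map is injective. By counting dimensions, \eqref{eq:exact} is exact.

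Exactness gives $\ker\pi^\sharp=j(\ker Q^*)$. Taking annihilators completes the proof of (a).

\textbf{Step 2:} At $(1,p)$ the image of $dq$ contains $\im Q$. By \eqref{eq:equiv} it also contains $\im(A-1)$. Since
\[
Qx+(A-1)R_-x=x,
\]
the image is all of $\g$. The map $q$ is $H$-equivariant, so (b) follows.

\textbf{Final step:} Locally, choose a left inverse $\sigma$ of the first map of \eqref{eq:exact}. Then $(\sigma,\pi^\sharp+\varrho)$ is an isomorphism from $T^*M\oplus\g$ to $\g\oplus TM$. Compose it with the map
\[
\g\oplus T^*M\to T^*M\oplus\g,\qquad(\xi,\alpha)\mapsto(j\xi+\alpha,\,-Q^*\xi),
\]
whose determinant is $\pm\Delta\circ\Phi$. The composite sends $(\xi,\alpha)$ to $(\xi+\sigma(\alpha,0),\pi^\sharp\alpha)$, and its determinant is $\det\pi^\sharp$. Thus $\det\pi^\sharp\doteq\Delta\circ\Phi$. Together with \eqref{eq:semiinv} and (b), this proves (c).
\end{proof}

For $SL_2$ we have $\Delta=d^2$, and zero is a regular value of $d$. We obtain:

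\begin{cor}\label{cor:sl2}
With the standard $r$-matrix and no twist, every quasi-Hamiltonian space of $SL_2(\R)$, $SL_2(\C)$ or their adjoint groups is $b$-symplectic. Its critical set is $\{\Phi_{22}=0\}$.
\end{cor}

\section{The log symplectic theorem}

Theorem \ref{th:compare} reduces the problem to the study of $\Delta$. In this section $S$ denotes a simply connected complex semisimple group, and $V_\rho$ its irreducible representation of highest weight $\rho$. This representation is self-dual.

\subsection{Pure spinors}

Let $\fe$ be a complex vector space of even dimension with a non-degenerate symmetric form. Let $\mathbb S$ be its spin module, the sum of the two half-spin modules, and let $(\cdot,\cdot)$ be the invariant pairing on $\mathbb S$. Each Lagrangian subspace $L\subset\fe$ has a pure spinor $\psi_L\in\mathbb S$, unique up to scale. A theorem of Cartan says that $(\psi_L,\psi_{L'})\neq0$ exactly when $L\cap L'=0$; see \cite[Section 1]{ABM}. The following lemma is classical, and part (b) is due to Kostant \cite{Ko}.

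\begin{lemma}\label{lem:spin}
\begin{itemize}
\item[(a)] Let $L,L'$ be Lagrangian subspaces with bases $(l_i)$ and $(l'_j)$. There is a constant $c\neq0$ such that
\[
\det\big(\langle l_i,g\,l'_j\rangle\big)=c\,(\psi_L,g\psi_{L'})^2\qquad\text{for all } g\in\mathrm{Spin}(\fe).
\]
\item[(b)] Suppose that $S$ acts orthogonally on $\fe$, and that $\fe$ is the sum of the adjoint representation and a trivial one. Then $\mathbb S$ is a direct sum of copies of $V_\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both sides vanish exactly when $L\cap gL'\neq0$. If this holds for all $g$, there is nothing to prove. Otherwise, replace $L'$ by a translate so that $L\cap L'=0$. The stabilizers of $L$ and $L'$ are then opposite parabolic subgroups. Let $U,U'$ be their unipotent radicals and $\Lambda$ their common Levi subgroup. The group $U$ fixes $L$ pointwise and fixes $\psi_L$, and similarly for $U'$. An element $g\in\Lambda$ multiplies $\psi_{L'}$ by a square root of $\det(g|_{L'})$. So the identity holds on the dense set $U\Lambda U'$.

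(b) The non-zero weights of $\fe$ are the roots, each with multiplicity one. The character of $\mathbb S$ is therefore a multiple of $\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})$. By the Weyl character formula this product is the character of $V_\rho$.
\end{proof}

\subsection{Matrix coefficients of $V_\rho$}

Step 2 below uses the standard degeneration of a group to a cone over two flag varieties. Alexeev and Brion \cite[Section 5]{AlB} use it in a similar way. For Step 1 compare \cite{Sm}.

\begin{theorem}\label{th:rho}
Let $\xi\in\End(V_\rho)$ be non-zero. Then $f(g)=\tr(\xi g)$ is log canonical at every point of $S$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} Let $\mathcal L_\rho$ be the ample line bundle of weight $\rho$ on the flag variety of any semisimple group. We claim that all its non-zero sections are log canonical.

By homogeneity, it suffices to check this at the point $o$ fixed by a Borel subgroup $B$. Fix $c<1$. By Theorem \ref{th:semi}, the sections $s$ with $c_o(s)\leq c$ form a closed subvariety of $\mathbb P(H^0(\mathcal L_\rho))$, and this subvariety is $B$-stable. If it were non-empty, it would contain a $B$-fixed point by Borel's theorem. But the only $B$-fixed point is the section whose divisor is the sum of the Schubert divisors. This contradicts Theorem \ref{th:schubert}.

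\textbf{Step 2:} Translating $f$ only changes $\xi$, so it is enough to show that $c_1(f)\geq1$. Let $\tau:\C^*\to S$ be a regular dominant cocharacter. Choose integers $k$ and $l$ such that the endomorphisms
\[
v_z=z^k\tau(z)^{-1},\qquad \xi_z=z^l\tau(z)\,\xi
\]
of $V_\rho$ are polynomial in $z$ and non-zero at $z=0$. Then $v_0=v\otimes v^*$ is the projection onto the highest weight line. Consider the holomorphic family of functions
\[
F_z(a,b)=\tr(\xi_z\,a\,v_z\,b),\qquad(a,b)\in S\times S .
\]
For $z\neq0$ we have
\[
F_z(a,b)=z^{k+l}f\big(a\,\tau(z)^{-1}b\,\tau(z)\big).
\]
This is a pull-back of $f$ by a submersion, so $c_{(1,1)}(F_z)=c_1(f)$. Theorem \ref{th:semi} gives $c_{(1,1)}(F_0)\leq c_1(f)$.

\textbf{Final step:} The function $F_0(a,b)=v^*(b\,\xi_0\,a\,v)$ is not identically zero, because $V_\rho$ is irreducible and $\xi_0\neq0$. It is the pull-back of a section of $\mathcal L_\rho\boxtimes\mathcal L_\rho$ on the flag variety of $S\times S$. By Step 1, applied to $S\times S$, we have $c_{(1,1)}(F_0)\geq1$.
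\end{proof}

\subsection{The case of reductive groups}

\begin{theorem}[The log symplectic theorem]\label{th:main}
Let $G$ be a complex reductive group with any twist $\kappa$ and any $r$-matrix $R$, and let $M$ be a quasi-Hamiltonian $G$-space.
\begin{itemize}
\item[(a)] If $\Delta$ vanishes identically, then $\pi$ is degenerate at every point.
\item[(b)] Otherwise $(M,\pi)$ is log symplectic and its critical divisor is log canonical.
\end{itemize}
When $\kappa=\id$, case \textup{(b)} always holds.
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{th:compare}(c), and the last sentence from $\Delta(1)=1$.

Let $S$ be the simply connected group with Lie algebra $[\g,\g]$. The function $\Delta$ depends only on $\Ad_g$. Both $G$ and $S$ map submersively onto the adjoint group, so we may study $\Delta$ on $S$.

Let $S$ act on the first summand of $\fe=\g\oplus\bar\g$. The graph $L_g=\{(A_gy,y):y\in\g\}$ is Lagrangian, and $L_g=g\,L_1$. Its pairing with $\h$ is
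\begin{equation}\label{eq:pairing}
\big\langle(R_+x,R_-x),(A_gy,y)\big\rangle=\langle Q_gx,A_gy\rangle .
\end{equation}
Since $\det A_g$ is constant, the determinant of this pairing is a non-zero constant times $\Delta(g)$. By Lemma \ref{lem:spin} we get $\Delta=f^2$, where $f$ is a multiple of $(\psi_\h,g\psi_{L_1})$ and has the form $\tr(\xi g)$ with $\xi\in\End(V_\rho)$.

If $\Delta\not\equiv0$, then $f$ is log canonical by Theorem \ref{th:rho}. Theorem \ref{th:compare} gives $\Pf(\pi)\doteq f\circ q$ locally on $H\times M$. Both $q$ and the projection to $M$ are submersions. Hence $\Pf(\pi)$ is log canonical, and in particular reduced.
\end{proof}

\begin{cor}\label{cor:nobm}
Let $\g$ be a real or complex reductive Lie algebra and let $m\geq2$. No quasi-Hamiltonian $G$-space is $b^m$-symplectic near a point of its critical set. In particular this applies to $\M$, for every marked surface and all $r$-matrices.
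\end{cor}

\begin{proof}
We may assume $\Delta\not\equiv0$. The complex case is immediate. In the real case, apply the proof above to the complexified Lie algebra. It shows that $\Delta$ vanishes to order greater than two only on an analytic set of codimension at least two. The preimage of this set under the submersion $q$ contains no hypersurface. By Theorem \ref{th:compare}(c), the Pfaffian cannot vanish to order $m$ along a hypersurface of $M$.
\end{proof}

\begin{remark}
Both cases of the theorem occur for moduli spaces. If each boundary component has one marked point, then $\kappa=\id$ and $\M$ is log symplectic. Suppose instead that $G$ is semisimple and that all $R_v$ are the same standard $r$-matrix. At a point of $T^V$, the operator $Q$ is invertible on $\n_\pm^V$ and equals $\frac12(1+\kappa)$ on $\ft^V$. By \eqref{eq:semiinv}, $\M$ is then log symplectic exactly when each boundary component has an odd number of marked points.
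\end{remark}

\section{$b^m$-Symplectic moduli spaces}

\subsection{The case of simple groups}

\begin{theorem}[The $b$-symplectic moduli spaces]\label{th:class}
Let $G$ be a complex simple group, let $(\Sigma,V)$ be a marked surface of positive genus, and let $R_v$ be arbitrary $r$-matrices. The Fock--Rosly structure on $\M$ is $b$-symplectic if and only if $G$ has rank one and $V$ is a single point. In that case its critical set is non-empty.
\end{theorem}

\begin{proof}
Every element of $G$ is a commutator \cite{Re}. Since the genus is positive, the holonomies along the boundary arcs can be prescribed freely. So $\Phi:\M\to G^V$ is onto.

We recall the Belavin--Drinfeld classification \cite{BD}, see also \cite{Ya}. For each $r$-matrix on $\g$ there are a triangular decomposition and two proper subsets $\Gamma_1,\Gamma_2$ of the simple roots with the following property. Let $\g_i$ be the semisimple subalgebra generated by the root spaces of $\pm\Gamma_i$. Let $\mathfrak u_1\subset\n_+$ and $\mathfrak u_2\subset\n_-$ be the nilradicals of the parabolic subalgebras attached to $\Gamma_1$ and $\Gamma_2$. Then $\h$ contains $\mathfrak u_1\oplus\mathfrak u_2$ and the graph of an isomorphism $\g_1\to\g_2$ that preserves positive roots. In rank one, every $r$-matrix is standard. So the ``if'' part follows from Corollary \ref{cor:sl2} and the surjectivity of $\Phi$.

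For the converse, assume that the rank is at least two or that $|V|\geq2$.

\textbf{Step 1:} Fix $v\in V$, and write $\h_v$ for the subalgebra attached to $R_v$. In the notation above, put
\[
\n_v=\n_+,\qquad \n'_v=\mathfrak u_2+(\n_+\cap\g_2).
\]
Both are nilradicals of Borel subalgebras. Let $\nu$ be their dimension and let $k_v=\dim\mathfrak u_1=\dim\mathfrak u_2$. Then
\[
\dim\big(\h_v\cap(\n_v\oplus\n'_v)\big)\geq2k_v+(\nu-k_v)=\nu+k_v .
\]
The roots of $\mathfrak u_1$ include a simple root and the highest root. Hence $k_v\geq1$, and $k_v\geq2$ if the rank is at least two. In all cases under consideration, $\sum_vk_v\geq2$.

\textbf{Step 2:} Let $\h$, $\n$ and $\n'$ be the direct sums of these algebras over $V$. Borel subalgebras are conjugate, so there is $g\in G^V$ with $A_g\n'=\n$. Inside $\n\oplus\n'$, which has dimension $2|V|\nu$, the graph $L_g$ cuts out a subspace of dimension $|V|\nu$. The algebra $\h$ cuts out one of dimension at least $|V|\nu+2$. So the Lie algebra $\fs=\h\cap L_g$ contains a nilpotent subalgebra of dimension at least two. Either $\dim\fs\geq3$, or $\fs$ is abelian of dimension two.

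\textbf{Final step:} By \eqref{eq:pairing}, $\Delta(e^\xi g)$ is a constant multiple of the determinant of the pairing between $\h$ and $\Ad_{(e^\xi,1)}L_g$. At $\xi=0$ both kernels of this pairing equal $\fs$. Choose bases of $\h$ and $L_g$ that begin with a basis $(s_i)$ of $\fs$. The off-diagonal blocks of the matrix are $O(|\xi|)$, and the lower diagonal block is invertible. Taking the Schur complement gives
\[
\Delta(e^\xi g)\doteq\det\Big(\big\langle(\xi,0),[s_j,s_i]\big\rangle+O(|\xi|^2)\Big).
\]
In both cases of Step 2 this vanishes to order at least three. Choose $p\in\M$ with $\Phi(p)=g$. By Theorem \ref{th:compare}(c), $\det\pi^\sharp$ vanishes to order at least three at $p$, so $\pi$ is not $b$-symplectic.
\end{proof}

\subsection{The case of solvable groups}

The hypothesis of Corollary \ref{cor:nobm} cannot be removed.

\begin{theorem}[Realization of all orders]\label{th:bm}
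For every $m\geq2$ there is a real solvable Lie group $G$ of dimension $4m$, with an invariant form and an $r$-matrix, such that every untwisted quasi-Hamiltonian $G$-space is $b^m$-symplectic. For the moduli space of a surface of positive genus with one marked point, the critical set is non-empty.
\end{theorem}

\begin{proof}
\textbf{Step 1:} Put $k=m-1$. Let $\fa$ have basis $e_0,\dots,e_k,f_0,\dots,f_k$ and brackets
\[
[e_i,f_i]=f_0\quad(0\leq i\leq k),\qquad[e_0,e_i]=i\,e_i,\quad[e_0,f_i]=(1-i)f_i\quad(1\leq i\leq k),
\]
all others being zero. It is a Heisenberg algebra extended by a derivation. Define
\[
\Omega=f_0^*([\cdot,\cdot])+\sum_{i=0}^{k-1}e_i^*\wedge f_{i+1}^* .
\]
This is a cocycle, because $de_i^*=-i\,e_0^*\wedge e_i^*$ and $df_{i+1}^*=i\,e_0^*\wedge f_{i+1}^*$.

For $\mu\in\fa^*$ put $\Omega_\mu=\Omega+\mu([\cdot,\cdot])$, $t=1+\mu(f_0)$ and $u_j=\mu(f_j)$. The form $\Omega_\mu$ vanishes on the span of the $f_j$. The only entries $\Omega_\mu(e_i,f_j)$ that can be non-zero are
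\begin{equation}\label{eq:entries}
\Omega_\mu(e_i,f_i)=t,\qquad\Omega_\mu(e_i,f_{i+1})=1,\qquad\Omega_\mu(e_0,f_j)=(1-j)u_j\quad(j\geq2).
\end{equation}
These entries form a triangular matrix, so $\det\Omega_\mu=t^{2m}$. In particular $\Omega$ is non-degenerate.

\textbf{Step 2:} Let $\mathcal A$ be the simply connected group with Lie algebra $\fa$. Let $G=\mathcal A\ltimes\fa^*$, with the form given by the duality pairing. Since $\Omega$ is a non-degenerate cocycle, $\fa'=\{y+\Omega(y,\cdot):y\in\fa\}$ is a Lagrangian subalgebra of $\g$ complementary to $\fa$. So the operator $R$ that equals $1$ on $\fa$ and $-1$ on $\fa'$ is an $r$-matrix. Here $\h=\fa\oplus\fa'$, where $\fa$ acts on $G$ from the left and $\fa'$ from the right.

Write $g=a\exp\mu$ with $a\in\mathcal A$. The action of $\fa$ spans the tangent spaces of the fibres of $g\mapsto\mu$. Right multiplication in the direction $y+\Omega(y,\cdot)$ moves $\mu$ with velocity $\Omega_\mu(y,\cdot)$. Hence $\Delta\doteq t^{2m}$.

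\textbf{Step 3:} By \eqref{eq:entries}, the directions $y=f_i$ annihilate $t,u_1,\dots,u_k$. The directions $y=e_i$ act on functions of these variables by
\[
X_0=t\partial_t+\partial_{u_1}+\sum_{j\geq2}(1-j)u_j\partial_{u_j},\qquad X_i=t\partial_{u_i}+\partial_{u_{i+1}}\ \ (0<i<k),\qquad X_k=t\partial_{u_k}.
\]
Put
\[
w=\sum_{j=1}^k(-t)^{j-1}u_j,\qquad x=te^{-w}.
\]
Then $X_0w=1$, $X_iw=0$ for $0<i<k$, and $X_kw=-(-t)^k$. Therefore $X_ix=0$ for $i<k$, and $X_kx=(-t)^kx$. So every derivative of $x$ along $\h$ is divisible by $x^m$.

\textbf{Final step:} Let $M$ be a quasi-Hamiltonian space and put $\tilde x=x\circ\Phi$. The smooth hypersurface $\{x=0\}$ is $H$-invariant. By Theorem \ref{th:compare}(b) and (c), $\tilde x$ is a defining function of $Z$ and $\det\pi^\sharp\doteq\tilde x^{2m}$. By Theorem \ref{th:compare}(a) and Step 3, $\pi^\sharp d\tilde x$ is divisible by $\tilde x^m$. Hence $\pi$ is a section of $\bigwedge^2({}^{b^m}TM)$. Its determinant as such a section is $\tilde x^{-2m}\det\pi^\sharp$, which vanishes nowhere.

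The commutator of $\exp(se_0)$ and $\exp(cf_0^*)$ is $\exp\big(c(e^{-s}-1)f_0^*\big)$. For suitable $s$ and $c$ it satisfies $t=0$. This proves the last assertion.
\end{proof}

\section{Reduction along the critical set}

In \cite{MM}, reduction at the infinite value of a logarithmic moment map is used to remove the singularity of the form. The same mechanism works here, for a non-compact torus and along every Bruhat stratum of the critical set. The description of the leaves is of the type found in \cite{Ya,LM}.

Let $G$ be complex, semisimple and simply connected, with the standard $r$-matrix and no twist. Let $\omega_i$ be the fundamental weights and $\alpha_i^\vee$ the simple coroots. Let $\delta_i$ be the regular function on $G$ with $\delta_i(n_+tn_-)=t^{-\omega_i}$. For an element $w$ of the Weyl group, with representative $\dot w$, put
\[
C_w=N_+\dot w\,TN_-,\qquad Z_w=\Phi^{-1}(C_w).
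\]
Let $T_w$ be the identity component of $\{s\in T:w(s)=s^{-1}\}$.

\begin{theorem}[Reduction along the critical set]\label{th:red}
Let $M$ be any quasi-Hamiltonian $G$-space.
\begin{itemize}
\item[(a)] The critical divisor is defined by $\prod_i\delta_i\circ\Phi$, and it is the union of the $Z_w$ with $w\neq1$. The torus $T$ preserves $\pi$ and has the logarithmic moment map
\[
\mu=-\sum_i\log(\delta_i\circ\Phi)\,\alpha_i^\vee .
\]
That is, $\pi^\sharp d\langle\mu,\zeta\rangle=\varrho(\zeta)$ for all $\zeta\in\ft$.
\item[(b)] Every non-empty $Z_w$ is a Poisson submanifold whose codimension is the length of $w$. The torus $T_w$ acts on it properly with finite stabilizers, and $Z_w/T_w$ is a symplectic orbifold.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The first assertion follows from Example \ref{ex:standard} and Theorem \ref{th:compare}(c). The torus preserves $P$ and $R$, hence $\pi$. On the open cell, $\mu$ is the pull-back of $n_+tn_-\mapsto\log t$. The derivative of $\log t$ along $Qx$ is the $\ft$-component of $x$. Now apply Theorem \ref{th:compare}(a).

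(b) The cell $C_w$ is $H$-invariant, and its codimension is the length of $w$. By Theorem \ref{th:compare}(a) and (b), $Z_w$ is a Poisson submanifold of the same codimension.

Define $\theta:C_w\to T$ by $\theta(n_+\dot wtn_-)=t$. The $H$-orbits are generated by $N_+$ on the left, by $N_-$ on the right, and by the maps $g\mapsto sgs$ with $s\in T$. The last maps multiply $\theta$ by $w^{-1}(s)s$. So at $p\in Z_w$,
\[
\im\pi^\sharp=\{v\in T_pZ_w:\ d(\theta\circ\Phi)(v)\in(1+w^{-1})\ft\}.
\]
Conjugation by $s\in T_w$ multiplies $\theta$ by $s^{-2}$. Hence $T_w$ acts properly on $Z_w$, with finite stabilizers. Since $w$ has finite order, $\ft=(1+w^{-1})\ft\oplus\mathrm{Lie}(T_w)$. It follows that
\[
T_pZ_w=\im\pi^\sharp\oplus T_p(T_w\cdot p).
\]
The Poisson structure induced on the quotient is therefore non-degenerate.
\end{proof}

\begin{example}
The proof applies without change to $SL_2(\R)$. For the moduli space of Section \ref{sec:example}, the moment map is the $b$-function $-\log|\Phi_{22}|\,\alpha^\vee$, and its modular weight is non-zero. The reduced space $Z/T$ is symplectic of dimension $6\gamma-2$. It parametrizes flat connections together with a line at the marked point that the boundary holonomy does not preserve.
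\end{example}

\section{Compactified moduli spaces}\label{sec:compact}

Let $G$ be a complex semisimple group of adjoint type, and let $\overline G$ be its wonderful compactification \cite{DP}. Put $K=G^E$ and
\[
X=\overline G^{\,E}\supset K=\M .
\]
We use the following facts, see \cite[Section 6.1]{BK} and \cite{Br}. The variety $X$ is a Fano manifold with an action of $K\times K$. Its boundary $\partial X=X\setminus K$ is a simple normal crossing divisor, and the orbits are the strata. The infinitesimal action
\[
\varrho_\fd:X\times\fd\longrightarrow TX(-\log\partial X)
\]
is a surjection of vector bundles.

\begin{theorem}[Log symplectic compactification]\label{th:compact}
For every marked surface and all $r$-matrices $R_v$, the Fock--Rosly structure extends to $X$. Suppose that it is non-degenerate at some point, as is always the case when each boundary component has one marked point. Then $(X,\pi)$ is a log symplectic Fano manifold. Its critical divisor $D$ contains $\partial X$ and is log canonical. Thus $(X,D)$ is a log Calabi--Yau pair.
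\end{theorem}

\begin{proof}
\textbf{Step 1:} Let $\fl$ be the kernel of $\varrho_\fd$. It is an equivariant subbundle of $X\times\fd$. Its fibres are Lagrangian over $K$, hence everywhere. The map $\varrho_\fd^*$ identifies the logarithmic cotangent bundle with $\fl^\perp=\fl$. By Theorem \ref{th:FR}, $\pi$ extends to a section of $\bigwedge^2TX(-\log\partial X)$, namely the form $\frac12\langle\mathbf R\,\cdot,\cdot\rangle$ on $\fl$. Let $\Pf_{\log}$ be the Pfaffian of this form. Then $\Pf(\pi)$ is the product of $\Pf_{\log}$ and an equation of $\partial X$.

Put $\fe=\fd\oplus\bar\fd$, and let $\h\subset\fe$ be the Lagrangian subalgebra attached to $\mathbf R$. For $y\in\fd$ and $l\in\fl_x$,
\[
\big\langle(\mathbf R_+y,\mathbf R_-y),(l,-l)\big\rangle=\langle\mathbf Ry,l\rangle,\qquad
\big\langle(\mathbf R_+y,\mathbf R_-y),(l,l)\big\rangle=\langle y,l\rangle .
\]
The second pairing vanishes for $y\in\fl_x$ and is perfect on $\fd/\fl_x\times\fl_x$. So the matrix of the pairing between $\h$ and $\fl_x\oplus\fl_x$ is block triangular, and
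\begin{equation}\label{eq:logpf}
\det\langle\h,\fl_x\oplus\fl_x\rangle\doteq\Pf_{\log}(x)^2 .
\end{equation}

\textbf{Step 2:} Let $\widetilde K$ be the universal cover of $K$ and let $S=\widetilde K^4$, whose Lie algebra is $\fe$. By Lemma \ref{lem:spin}(b), the spin module of $\fe$ is $V_\rho\otimes W$, where $S$ acts trivially on $W$. The pure spinors of the subspaces $\fl_x\oplus\fl_{x'}$ define an $S$-equivariant morphism
\[
X\times X\longrightarrow\mathbb P(V_\rho\otimes W).
\]
The point $(1,1)$ is fixed by the product $\widetilde K\times\widetilde K$ of the two diagonal subgroups. This group has no non-trivial characters, so it fixes the corresponding spinor. The module $V_\rho$ of $S$ is the fourth external tensor power of a self-dual irreducible $\widetilde K$-module. By Schur's lemma its $\widetilde K\times\widetilde K$-invariants form a line. So the spinor at $(1,1)$ has the form $v\otimes u$. The orbit of $(1,1)$ is dense, and therefore the whole image lies in $\mathbb P(V_\rho\otimes u)$.

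Let $\psi_x$ be a pure spinor of $\fl_x\oplus\fl_x$. By hypothesis, \eqref{eq:logpf} is non-zero for some $x$. So the functional $(\psi_\h,\cdot)$ is non-zero on the irreducible module $V_\rho\otimes u$. Each $\psi_x$ generates this module. Hence, for \emph{every} $x\in X$, including the boundary points, the function
\[
s\longmapsto(\psi_\h,s\psi_x)
\]
is a non-zero matrix coefficient of $V_\rho$. By Theorem \ref{th:rho} it is log canonical on $S$.

\textbf{Step 3:} Fix $x_0\in X$. Let $z_1,\dots,z_k$ be local equations of the components of $\partial X$ through $x_0$. Choose a smooth locally closed subvariety $Y$ of dimension $k$ through $x_0$, transverse to the orbit of $x_0$. The $z_i$ are local parameters on $Y$. After shrinking $Y$, choose $\psi_y$ to depend regularly on $y\in Y$, and put
\[
F(s,y)=(\psi_\h,s\psi_y),\qquad(s,y)\in S\times Y .
\]
By Step 2 and Theorem \ref{th:adj}, the function $z_1\cdots z_kF$ is log canonical at $(1,x_0)$.

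\textbf{Final step:} The group $H$ with Lie algebra $\h$ preserves the line through $\psi_\h$. So $F(hs,y)=\chi(h)F(s,y)$ for a character $\chi$. Since $\h$ is complementary to the diagonal, the map
\[
H\times\widetilde K^2\to S,\qquad(h,g)\mapsto h\,(g,g),
\]
is biholomorphic near the identity. Therefore $z_1\cdots z_k\,F((g,g),y)$ is log canonical at $(1,x_0)$ as a function on $\widetilde K^2\times Y$.

The action map $a:\widetilde K^2\times Y\to X$ is a submersion at $(1,x_0)$. It pulls $\partial X$ back to the divisor of $z_1\cdots z_k$. Lemma \ref{lem:spin}(a) and \eqref{eq:logpf} give
\[
F((g,g),y)\doteq\Pf_{\log}(g\cdot y).
\]
Here the constant of the lemma depends holomorphically on $y$, as one sees by evaluating both sides at an element $s$ with $F(s,x_0)\neq0$. Hence $a^*\Pf(\pi)$ is log canonical at $(1,x_0)$, and so $\Pf(\pi)$ is log canonical at $x_0$. Finally, $D$ is anticanonical because it is the divisor of a Pfaffian.
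\end{proof}

\begin{example}
Let $G=PGL_2(\C)$, and let $\Sigma$ have genus $\gamma$ and one marked point. Then $X=(\mathbb P^3)^{2\gamma}$. The Pfaffian and the polynomial \eqref{eq:P3} are sections of the same line bundle, and by Theorem \ref{th:compare} they have the same divisor on $G^{2\gamma}$. Every unit on $G^{2\gamma}$ is constant, so $D$ is the divisor of \eqref{eq:P3}. All data are defined over $\R$. The real points give a Poisson structure on the closed manifold $(\R\mathbb P^3)^{2\gamma}$ that is $b$-symplectic outside a subset of codimension at least two.
\end{example}

\end{document}
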